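\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}

\title[Uniform and universal asymptotics for descent chains]{Uniform and universal asymptotics for descent chains, with applications to splitting trees and coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The harmonic descent chain records the clade sizes on the path to a random leaf of the critical beta-splitting tree. Brandenberger, Chin and Mossel showed that its probability $a(n,k)$ of visiting $k$ from $n$ approaches the limit $a(k)$ at rate $n^{-\gamma_*+o(1)}$, and Svihla gave an asymptotic expansion for $k=o(\sqrt n)$. We determine $a(n,k)-a(k)$ for all $2\le k<n$, with relative error $O((n-k)^{-\kappa})$ for some $\kappa>0$. The proof needs no exact formula for $a(n,k)$. It applies to chains that jump from $n$ to $i$ with probability proportional to $u_iw_{n-i}$, where $w$ is log-convex and both weights are power laws up to polynomially small errors. In particular, the exponent $\gamma_*$ is universal. Examples include beta-splitting trees with $-2<\beta<0$, splitting trees that are not sampling consistent, and a two-parameter family of beta coalescents. We also characterize when the convergence in an ansatz of Aldous and Janson holds.
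\end{abstract}

\maketitle

\section{Introduction}

The harmonic descent chain moves from $n$ to $i<n$ with probability proportional to $1/(n-i)$. It arises from the critical beta-splitting tree of Aldous~\cite{A96}, a model of phylogenies studied in~\cite{AP} and surveyed in~\cite{AJ2}. Open Problem~8 of that survey asks how fast the probability of visiting a state $k$ converges as the starting state $n$ grows, and Brandenberger, Chin and Mossel~\cite{BCM} gave a partial answer. We find the rate for every pair $k<n$, and we do so for a large class of chains. Given positive weights $(u_i)_{i\ge1}$ and $(w_j)_{j\ge1}$ and an integer $k\ge2$, consider
\begin{equation}\label{eq:rec}
x_n=\frac1{Z_n}\sum_{i=1}^{n-1}u_iw_{n-i}\,x_i\quad\text{for }n>k,\qquad Z_n=\sum_{i=1}^{n-1}u_iw_{n-i},
\end{equation}
started from $x_1=\dots=x_{k-1}=0$ and $x_k=1$. Thus $x_n$ is the probability $a(n,k)$ that the chain with transition probabilities $u_iw_{n-i}/Z_n$ visits $k$ when started at $n$. The recursion of~\cite{BCM} is the case $u_i=1$, $w_j=1/j$, in which $Z_n$ is the harmonic number $h_{n-1}$.

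Let $0<\alpha<2$ and $b>0$. We call the weights \emph{$(\alpha,b)$-regular} if $w_{j+1}/w_j$ is non-decreasing and, for some $\eta>0$,
\begin{equation}\label{eq:reg}
w_j=j^{-\alpha}\bigl(1+O(j^{-\eta})\bigr),\qquad u_i=i^{b-1}\bigl(1+O(i^{-\eta-\max\{\alpha-1,0\}})\bigr).
\end{equation}
The condition on $w_{j+1}/w_j$ is the monotonicity hypothesis of~\cite{BCM}, written for~\eqref{eq:rec}. The answer is expressed through
\[
\Phi(z)=\int_0^1(1-t^z)\,t^{b-1}(1-t)^{-\alpha}\,dt .
\]
This function continues meromorphically to $\mathbb C$. Its zeros are the points $-\gamma_j$, where $\gamma_0=0$ and $b+j-1<\gamma_j<b+j$ for $j\geq1$ (Lemma~\ref{lem:Phi}). Put
\[
\gamma=\gamma_1,\qquad A_j=\frac1{\Phi'(-\gamma_j)}>0,\qquad H(v)=\sum_{j\ge1}A_je^{-\gamma_jv},\qquad \lambda_k=\frac{Z_k}{k^{b+1}w_k}.
\]
Of these, only $\lambda_k$ depends on more than $(\alpha,b)$.

\begin{thm}\label{thm:main}
Let the weights be $(\alpha,b)$-regular. There are $\kappa>0$ and numbers $c_k>0$, with $c_k=1+O(k^{-\kappa})$, for which the following hold.
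\begin{enumerate}
\item[(i)] The sequence $(x_n)_{n\ge k}$ is non-increasing, and its limit is $x=\lambda_k(A_0+O(k^{-\kappa}))$.
\item[(ii)] For all $n>k\ge2$ we have $x_n-x\asymp\lambda_kH(\log(n/k))$, and
\[
x_n-x=c_k\lambda_k\,H\Bigl(\log\frac nk\Bigr)\Bigl(1+O\bigl((n-k)^{-\kappa}\bigr)\Bigr).
\]
\item[(iii)] If $n/k\to\infty$, with $k$ fixed or growing, then $x_n-x\sim A_1c_k\lambda_k(k/n)^{\gamma}$.
\item[(iv)] If $m\to\infty$ and $m/k\to0$, then
\[
x_{k+m}\sim\begin{cases}
k^{\alpha-1}m^{-\alpha}/B(b,1-\alpha),&\alpha<1,\\[2pt]
\log k\big/\bigl(m\log^2(k/m)\bigr),&\alpha=1,\\[2pt]
\pi^{-1}(\alpha-1)\sin(\pi(\alpha-1))\,m^{\alpha-2}\sum_{j\ge1}w_j,&\alpha>1.
\end{cases}
\]
\end{enumerate}
\end{thm}

Here $B$ is the beta function. Constants $C$, and those implied by $O$ and $\asymp$, may depend on the weights. They do not depend on $n$ or $k$ unless we say that $k$ is fixed. We also write $a(k)$ for $x$.

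\begin{rem}
For $\alpha=b=1$ we have $\Phi(z)=\psi(1+z)-\psi(1)$, where $\psi$ is the digamma function, and $\gamma$ is the exponent $\gamma_*=1.56735\ldots$ of~\cite{BCM}; see~\cite{Sv}. For the harmonic descent chain, and for every other $(1,1)$-regular chain, (ii) and Lemmas~\ref{lem:Phi} and~\ref{lem:symbol} give
\begin{equation}\label{eq:order}
a(n,k)-a(k)\asymp\frac{\log k}{(n-k)\log^2\frac{en}{n-k}}\Bigl(\frac kn\Bigr)^{\gamma_*-1}\qquad\text{for all }n>k\ge2.
\end{equation}
\end{rem}

\begin{rem}
The relative error in (ii) need not tend to zero when $n-k$ stays bounded. For $u_i=1$ and $\alpha=1$ we have $x_{k+1}\sim w_1/\log k$, and $w_1$ can be increased freely. We have not tried to optimize $\kappa$.
\end{rem}

We now compare the theorem with earlier work, beginning with the harmonic descent chain. There the limit $a(k)=6h_{k-1}/(\pi^2(k-1))$ is known~\cite{AJL,AJ3,Ik}, and Aldous and Janson~\cite{AJ3,AJ4} proved that $x_n-x=O(n^{-\gamma_*})$ for fixed $k$. Theorem~1.1 of~\cite{BCM} gives monotonicity and $x_n-x=n^{-\gamma_*+o(1)}$ for fixed $k$. For $k=o(n/\log^3n)$ it gives the upper bound $O_\eps(k^{0.01}(k/n)^{\gamma_*-\eps})$, and a lower bound with unspecified dependence on $k$. By~\eqref{eq:order}, the true order in that range is $k^{-1}(k/n)^{\gamma_*}\log k$. The same theorem shows that $x_{k+m}=O_d(1/(mh_k))$ for $m\le k^d$ and $d<1$. Item~(iv) identifies the constant at $m=\lfloor k^d\rfloor$ as $(1-d)^{-2}$ and extends to $m=o(k)$. Svihla~\cite{Sv} recently obtained a full asymptotic expansion for $k=o(\sqrt n)$, whose first term is (iii) in that range. Item~(ii) places no restriction on $k$.

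The larger gain is in generality. The sharp results of~\cite{AJ3,AJ4,Sv} start from an exact formula for $a(n,k)$. Chorbadzhiyska, Minchev and Savov~\cite{CMS} extended that formula to all beta-splitting trees, as an integral against the potential measure of a subordinator. For $-2<\beta<0$ they also showed that this measure has density $A_0+H$ on $(0,\infty)$. Together these facts give an exact series for $a(n,k)$ in the beta-splitting family, and we claim no novelty for that series or for the function $H$. The representation is lost when the weights are perturbed, for instance from $1/j$ to $1/(j+1)$. Theorem~\ref{thm:main} shows that the exponent and the whole profile $H$ survive, and that the leading constant never vanishes.

For the harmonic descent chain itself, the exact series also yields bounds with no unspecified constants, which we record as a complement. Here $A_1=1/\psi'(1-\gamma_*)\approx0.106$.

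\begin{prop}\label{prop:explicit}
For the harmonic descent chain and all $n>k\ge2$,
\[
\frac{P(n,k)}{n+\gamma_*-1}\le a(n,k)-a(k)\le\frac{P(n,k)}{n-k},\qquad\text{where } P(n,k)=A_1h_{k-1}\prod_{i=k}^{n-1}\frac i{i+\gamma_*-1}.
\]
In particular, $c_k=k^{1-\gamma_*}\Gamma(k+\gamma_*-1)/\Gamma(k)$ for this chain.
\end{prop}

The two bounds are asymptotically equal when $k=o(n)$. For every $n>k$, the upper one improves the explicit bound $\frac2{\log2}\cdot\frac k{n-k}$ of~\cite[Theorem~1.1(ii)]{BCM}.

\subsection{Splitting trees and coalescents}
Build a random binary tree with $n$ leaves by splitting each clade of size $m\ge2$ into parts of sizes $i$ and $m-i$ with probability proportional to $w_iw_{m-i}$. The clade sizes on the path to a uniform leaf form the chain above, with $u_i=iw_i$. The number $N_n(k)$ of clades of size $k$ has mean $na(n,k)/k$.

The $\beta$-splitting tree is the case $w_j=\Gamma(j+\beta+1)/j!$, which is $(-\beta,\beta+2)$-regular for $-2<\beta<0$. The critical tree has $\beta=-1$. McCullagh, Pitman and Winkel~\cite{MPW} showed that the beta-splitting rules are the only rules of this product form that are consistent under deletion of a random leaf. Consistency is what underlies the formulas of~\cite{AJ4,CMS}, and we do not need it. For example, take $w_j=(j+c)^\beta$ with any $c>-1$ and $-2<\beta<0$. Theorem~\ref{thm:main} gives, for fixed $k$,
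\[
\mathbf E[N_n(k)]=\frac{a(k)}k\,n+(C_k+o(1))\,n^{1-\gamma},\qquad C_k>0,
\]
with the same $\gamma$ as for the $\beta$-splitting tree.

A second source of examples is the $\mathrm{Beta}(3-\alpha,b)$-coalescent. Its number of blocks drops from $n$ to $i=n-j$ at a rate proportional to $\binom n{j+1}B(j+2-\alpha,\,i+b-1)$. The jump chain therefore has the weights
\[
u_i=\frac{\Gamma(i+b-1)}{\Gamma(i)},\qquad w_j=\frac{\Gamma(j+2-\alpha)}{(j+1)!},
\]
which are $(\alpha,b)$-regular for all $0<\alpha<2$ and $b>0$. The last merger involves exactly $k$ blocks with probability $a(n,k)u_1w_{k-1}/Z_k$. Convergence of this probability is studied in~\cite{KSW}, and M\"ohle~\cite{Mo} found the hitting probabilities for the subfamily $\mathrm{Beta}(2-b,b)$. Theorem~\ref{thm:main} gives the exact rate of convergence throughout our range. For the $\mathrm{Beta}(2,1)$-coalescent, whose relation to the critical tree is asked about in~\cite{AJ2}, we have $u_i=1$ and $w_j=1/(j+1)$. It thus shares the exponent $\gamma_*$ and the profile $H$ with the harmonic descent chain.

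\subsection{A criterion for the Aldous--Janson ansatz}
For the harmonic descent chain and $f\ge0$, Ansatz~20 of~\cite{AJ2} concerns the convergence
\begin{equation}\label{eq:ansatz}
\sum_{k=2}^na(n,k)f(k)\longrightarrow\sum_{k=2}^\infty a(k)f(k).
\end{equation}
It is noted in~\cite{BCM} that this holds if $f(k)=O(k^{-\eps})$. The two-sided estimate~\eqref{eq:order} shows exactly when it holds.

\begin{cor}[Criterion for the ansatz]\label{cor:ansatz}
Let $f\ge0$ and $\sum_ka(k)f(k)<\infty$. Then~\eqref{eq:ansatz} holds if and only if
\begin{equation}\label{eq:crit}
f(n)+\log n\sum_{1\le m\le n/2}\frac{f(n-m)}{m\log^2(n/m)}\longrightarrow0 .
\end{equation}
This is the case if $f(k)=O(1/\log k)$. That condition is best possible: if $g\ge0$ and $g(k)\log k\to\infty$, then~\eqref{eq:ansatz} fails for some $0\le f\le g$ with $\sum_ka(k)f(k)<\infty$.
\end{cor}

\subsection{Proof ideas}
On a logarithmic scale the chain resembles a subordinator with Laplace exponent $\Phi$. In the harmonic case this is the heuristic described in~\cite{AJ2}. We sum the recursion against a test function close to a power of $n$. The result says that a Dirichlet series with coefficients $x_n-x$ equals $1/\Phi$, up to a second Dirichlet series that converges in a larger half-plane. Since $x_n-x\ge0$ for $n\geq k$, Landau's theorem pushes the abscissa of convergence to the zero $-\gamma$ of $\Phi$. The test function is chosen so that the continuation can pass the pole of $\Phi$ at $-b$. Dirichlet series are used in a related way for divide-and-conquer recurrences in~\cite{DS}.

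We invert the transform against a smooth bump and remove the smoothing by monotonicity. For $n\ge ek$ we move the contour just past $-\gamma$. For $n$ close to $k$ we use the line $\Re z=1/\log(n/k)$, which damps the terms far beyond $n$.

It remains to exclude $c_k=0$. For this we return to the identity for consecutive differences in~\cite{BCM}. A conservation law, read off from the pole at $-b$, turns it into a renewal-type equation with a non-negative kernel. That equation rules out decay with an exponent larger than $\gamma$.

\subsection{Organization}
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, with two computations deferred to appendices~\ref{app:Phi} and~\ref{app:symbol}. Proposition~\ref{prop:explicit} is proved in section~\ref{sec:explicit} and Corollary~\ref{cor:ansatz} in section~\ref{sec:ansatz}.

\section{Proof of the main theorem}\label{sec:main}
We may assume that $\eta\le1$. Let $\chi=1$ if $\alpha\ge1$ and $\chi=0$ otherwise, and fix
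\[
0<\eps<\min\{\eta/2,\ b,\ 1+\chi-\alpha,\ \gamma-b,\ b+1-\gamma\},\qquad \kappa=\eps/6 .
\]
Write $U_i=\sum_{j\le i}u_j$ and $W_i=\sum_{j\le i}w_j$. The sequence $w$ is strictly decreasing, because its successive ratios are non-decreasing and it tends to zero.

\subsection{Monotonicity}\label{sec:mono}
This step is the argument of~\cite{BCM}. We include it because we need~\eqref{eq:R} again later. For $i<n$ put
\[
\delta_i=x_i-x_{i+1},\qquad S(n,i)=\sum_{j\le i}u_jw_{n-j},\qquad R(n,i)=\frac{S(n,i)}{S(n,k-1)}.
\]
Summation by parts turns~\eqref{eq:rec} into $\sum_{i<n}S(n,i)\delta_i=0$. As $\delta_{k-1}=-1$ and the earlier differences vanish,
\begin{equation}\label{eq:R}
\sum_{i=k}^{n-1}R(n,i)\,\delta_i=1\qquad(n>k).
\end{equation}
The ratio $S(n+1,i)/S(n,i)$ is the average of $w_{n+1-j}/w_{n-j}$ over $j\le i$ with weights $u_jw_{n-j}$. The averaged terms are non-increasing in $j$, so the ratio is non-increasing in $i$. Hence $R(n+1,i)\le R(n,i)$ for $k\le i<n$. Now~\eqref{eq:R} gives $\delta_k>0$, and subtracting two consecutive instances of it gives
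\[
R(n+1,n)\,\delta_n=\sum_{i=k}^{n-1}\bigl(R(n,i)-R(n+1,i)\bigr)\delta_i\qquad(n>k).
\]
By induction $\delta_n\ge0$ for all $n\ge k$, so $x=\lim x_n$ exists. Set $y_i=x_i-x$ for all $i\ge1$. Then $y_i=-x$ for $i<k$, and $y_i\ge0$ for $i\ge k$.

\subsection{An approximate transform}
We first collect the properties of $\Phi$ and $H$. The proof is in appendix~\ref{app:Phi}.

\begin{lem}\label{lem:Phi}
Let $\rho_\ell=\Gamma(\ell+\alpha)/(\Gamma(\alpha)\,\ell!)$ and $\alpha^*=\max\{\alpha,2-\alpha\}$.
\begin{enumerate}
\item[(a)] We have
\begin{equation}\label{eq:series}
\Phi(z)=\sum_{\ell\ge0}\frac{\rho_\ell\,z}{(\ell+b)(\ell+b+z)} .
\end{equation}
The zeros $-\gamma_j$ are simple and located as stated in the introduction, and $A_j>0$. Moreover, $\Phi(-s)>0$ for $b<s<\gamma$, and $\Phi(-s)<0$ for $\gamma<s<b+1$.
\item[(b)] For $\Re z>0$,
\[
\frac1{\Phi(z)}=\frac1{\Phi(\infty)}+\int_0^\infty e^{-zr}\bigl(A_0+H(r)\bigr)\,dr .
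\]
The function $1/\Phi$ is bounded on $\{|\Re z|\le b+2,\ |\Im z|\ge1\}$.
\item[(c)] Let $\sigma\to\infty$. Then $\Phi(\sigma)=B(b,1-\alpha)+O(\sigma^{\alpha-1})$ if $\alpha<1$, $\Phi(\sigma)\sim\log\sigma$ if $\alpha=1$, and $\Phi(\sigma)\sim\Gamma(2-\alpha)\sigma^{\alpha-1}/(\alpha-1)$ if $\alpha>1$.
\item[(d)] We have $H(v)=A_1e^{-\gamma v}+O(e^{-\gamma_2v})$ for $v\ge1$, and
\[
H(v)\sim\frac{\Gamma(2-\alpha)}{\Gamma(\alpha^*)}\cdot\frac{v^{-\alpha}}{\Phi(1/v)^2}\to\infty\qquad\text{as }v\downarrow0 .
\]
Also $|H'(v)|\le CH(v)/\min\{v,1\}$ for all $v>0$.
\end{enumerate}
\end{lem}

Let $\phi_n=1/(n^{b+1}w_n)$, so that $\lambda_n=\phi_nZ_n$, with $Z_1=0$. The discrete counterpart of $\Phi$ is
\[
\Phi_i(z)=i\Bigl(\phi_iZ_i-u_i\sum_{n>i}\phi_nw_{n-i}\,(i/n)^z\Bigr),\qquad \Re z>-b .
\]
The next lemma, proved in appendix~\ref{app:symbol}, compares it with $\Phi$ on a whole half-plane.

\begin{lem}\label{lem:symbol}
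Put $d_i=i\lambda_i-\Phi(\infty)$ if $\alpha<1$, and $d_i=0$ otherwise.
\begin{enumerate}
\item[(a)] We have $d_i=O(i^{-\eps})$. If $\alpha=1$ then $i\lambda_i\sim\log i$, and if $\alpha>1$ then $i\lambda_i\sim W_\infty i^{\alpha-1}$. In all cases $i\lambda_i\asymp\Phi(i)$ for $i\ge2$.
\item[(b)] The function $(z+b)\Phi_i(z)$ extends holomorphically to $\Re z>-b-1$. Its value at $z=-b$ is $-u_ii^{1-b}$.
\item[(c)] For $i\ge1$, $\Re z\ge-\gamma-\eps$ and $\sigma=\max\{1,\Re z\}$,
\[
|\Phi_i(z)-\Phi(z)-d_i|\le C\Bigl(1+\frac1{|z+b|}\Bigr)\Bigl(1+\frac{|z|}\sigma\Bigr)\sigma^{\alpha-1}\Bigl(\frac\sigma i\Bigr)^{\eps}.
\]
\end{enumerate}
\end{lem}

In particular,
\begin{equation}\label{eq:strip}
|\Phi_i(z)-\Phi(z)|\le C\bigl(1+|z+b|^{-1}\bigr)(1+|z|)\,i^{-\eps}\qquad(-\gamma-\eps\le\Re z\le2).
\end{equation}
Define
\[
v_i=\log\frac ik,\quad \mu_i=\frac{x_i}{i\lambda_k},\quad \nu_i=\frac{y_i}{i\lambda_k},\quad X(z)=\sum_{i\ge k}\mu_ie^{-zv_i},\quad Y(z)=\sum_{i\ge1}\nu_ie^{-zv_i}.
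\]
Both series converge for $\Re z>0$. If $(\xi_i)$ is either $(x_i)$ or $(y_i)$, then for all $n\ge1$,
\[
Z_n\xi_n-\sum_{i<n}u_iw_{n-i}\xi_i=Z_k\mathbf 1_{[n=k]} .
\]
Multiply by $\lambda_k^{-1}\phi_n(k/n)^z$ and sum over $n$. For large $\Re z$ the double sum converges absolutely, and exchanging the order gives
\begin{equation}\label{eq:id}
\sum_{i\ge k}\mu_ie^{-zv_i}\Phi_i(z)=1,\qquad\qquad\sum_{i\ge1}\nu_ie^{-zv_i}\Phi_i(z)=1 .
\end{equation}
By Lemma~\ref{lem:symbol} both series converge locally uniformly in $\Re z>0$, so~\eqref{eq:id} holds there.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Monotonicity was shown in section~\ref{sec:mono}. For the limit we may assume that $k$ is large. Then $\Phi_i(\eps)\ge\Phi(\eps)/2$ for $i\ge k$, so $X(\eps)\le2/\Phi(\eps)$ by~\eqref{eq:id}. For $0<z\le1$, \eqref{eq:strip} and~\eqref{eq:id} now give
\[
|\Phi(z)X(z)-1|\le C\sum_{i\ge k}\mu_ii^{-\eps}=Ck^{-\eps}X(\eps)=O(k^{-\eps}).
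\]
As $z\downarrow0$ we have $zX(z)\to x/\lambda_k$ and $\Phi(z)/z\to1/A_0$. Hence
\begin{equation}\label{eq:limit}
x=\lambda_k\bigl(A_0+O(k^{-\eps})\bigr).\qedhere
\end{equation}
\end{proof}

We recover single terms from $X$ and $Y$ as follows. Fix a smooth $\omega\ge0$ supported in $[0,1]$ with integral one. Given $n>k$, put $v=v_n$ and take $0<\tau\le\frac12\min\{v,1\}$. Let
\[
\omega_\pm(r)=\tau^{-1}\omega\bigl(\pm(r-v)/\tau\bigr),\qquad\widehat\omega_\pm(z)=\int e^{zr}\omega_\pm(r)\,dr .
\]
The supports of $\omega_+$ and $\omega_-$ lie in $[v,v+\tau]$ and $[v-\tau,v]$, and so in $(0,\infty)$. If $\tau|s|\le b+1$, three integrations by parts give $|\widehat\omega_\pm(z)|\le Ce^{sv}(1+\tau|z|)^{-3}$ on the line $\Re z=s$. With Fourier inversion this yields
\begin{equation}\label{eq:inv}
\omega_\pm(r)=\frac1{2\pi\mathrm i}\int_{\Re z=s}e^{-zr}\widehat\omega_\pm(z)\,dz,\qquad\int_{\Re z=s}|z\,\widehat\omega_\pm(z)|\,|dz|\le C\tau^{-2}e^{sv}.
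\end{equation}
If also $s>0$, then Fubini's theorem and Lemma~\ref{lem:Phi}(b),(d) give
\begin{equation}\label{eq:mainterm}
\frac1{2\pi\mathrm i}\int_{\Re z=s}\frac{\widehat\omega_\pm(z)}{\Phi(z)}\,dz=A_0+\int H\omega_\pm=A_0+H(v)\Bigl(1+O\Bigl(\frac\tau{\min\{v,1\}}\Bigr)\Bigr).
\end{equation}

The function $t\mapsto t^{-1}\omega_\pm(\log(t/k))$ has integral one and total variation $O(1/(\tau n))$. Therefore $\sum_ii^{-1}\omega_\pm(v_i)=1+O(1/(\tau n))$. If $\xi_i$ is non-increasing for $i\ge k$ and $\tau n$ is large, it follows that
\begin{equation}\label{eq:sandwich}
\Bigl(1+O\Bigl(\frac1{\tau n}\Bigr)\Bigr)\sum_i\frac{\xi_i}i\,\omega_+(v_i)\ \le\ \xi_n\ \le\ \Bigl(1+O\Bigl(\frac1{\tau n}\Bigr)\Bigr)\sum_i\frac{\xi_i}i\,\omega_-(v_i).
\end{equation}

\subsection{Long-term error estimate}
Here we continue $Y$ beyond $-\gamma$, with bounds that are uniform in $k$. Put
\[
D(s)=\sum_{i\ge1}|\nu_i|e^{sv_i},\qquad E(z)=\sum_{i\ge1}\nu_ie^{-zv_i}\bigl(\Phi_i(z)-\Phi(z)\bigr).
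\]
By~\eqref{eq:id}, for $\Re z>0$,
\begin{equation}\label{eq:Y}
Y(z)=\frac{1-E(z)}{\Phi(z)} .
\end{equation}
For $-\gamma-\eps\le\Re z\le2$, applying~\eqref{eq:strip} to each term gives
\begin{equation}\label{eq:E}
|E(z)|\le C\bigl(1+|z+b|^{-1}\bigr)(1+|z|)\,k^{-\eps}D(-\Re z-\eps).
\end{equation}

\begin{lem}\label{lem:D}
For each $k$ we have $D(s)<\infty$ for all $s<\gamma$. Moreover $E(0)=1$ and
\begin{equation}\label{eq:cons}
\sum_{i\ge1}u_iy_i=0 .
\end{equation}
For each fixed $s\in(b,\gamma)$, the quantity $D(s)$ is bounded uniformly in $k$.
\end{lem}

\begin{proof}
Fix $k$ and let $s_0=\sup\{s:D(s)<\infty\}$, so that $s_0\ge0$. Let $s_1=\min\{s_0,\gamma\}$. By the termwise bound behind~\eqref{eq:E}, the function $(z+b)E(z)$ is holomorphic on $\Re z>-s_1-\eps$. Since $\Phi$ has a pole at $-b$, \eqref{eq:Y} continues $Y$ to this half-plane, with at most simple poles at $0$ and $-\gamma$. As $y_i\to0$, we have $zY(z)\to0$ as $z\downarrow0$. So there is no pole at $0$, which means that $E(0)=1$.

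Landau's theorem~\cite[Theorem~1.7]{MV} states that a Dirichlet series with eventually non-negative coefficients is singular at its abscissa of convergence, if that abscissa is finite. It applies to $k^{-z}Y(z)$, whose abscissa is $-s_0$. If $s_0<\gamma$, we have just shown that $Y$ is regular at $-s_0$. Hence $s_0\ge\gamma$.

The second identity in~\eqref{eq:id}, multiplied by $z+b$, therefore extends to $\Re z>-\gamma$. By Lemma~\ref{lem:symbol}(b), evaluating it at $z=-b$ gives~\eqref{eq:cons}. Evaluating it at $z=-s$ with $b<s<\gamma$ gives
\[
\sum_{i\ge k}\nu_ie^{sv_i}\Phi_i(-s)=1+\sum_{i<k}|\nu_i|e^{sv_i}\Phi_i(-s).
\]
By~\eqref{eq:limit}, the sum $\sum_{i<k}|\nu_i|e^{sv_i}=(x/\lambda_k)\sum_{i<k}i^{-1}(i/k)^s$ is bounded in $k$. So is the right side, by~\eqref{eq:strip}. On the left we have $\nu_i\ge0$, and $\Phi_i(-s)\ge\Phi(-s)/2>0$ once $k$ is large. This bounds $D(s)$ for large $k$, and only finitely many $k$ remain.
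\end{proof}

Define $c_k=1-E(-\gamma)$. Since $b<\gamma-\eps$, Lemma~\ref{lem:D} and~\eqref{eq:E} show that $c_k=1+O(k^{-\eps})$.

\begin{lem}\label{lem:long}
If $v=\log(n/k)\ge1$ and $n$ exceeds a constant, then $y_n=\lambda_kH(v)\bigl(c_k+O(n^{-\kappa})\bigr)$.
\end{lem}

\begin{proof}
Take $\tau=n^{-\kappa}/2$. By~\eqref{eq:inv} and~\eqref{eq:Y},
\[
\sum_i\nu_i\omega_\pm(v_i)=\frac1{2\pi\mathrm i}\int_{\Re z=1}\frac{\widehat\omega_\pm(z)}{\Phi(z)}\,dz-\frac1{2\pi\mathrm i}\int_{\Re z=1}\frac{E(z)\widehat\omega_\pm(z)}{\Phi(z)}\,dz .
\]
The first term is given by~\eqref{eq:mainterm}. In the second we move the contour to $\Re z=-\gamma-\eps/2$. This is allowed because, for fixed $k$, Lemma~\ref{lem:Phi}(b) and~\eqref{eq:E} give $E(z)/\Phi(z)=O(|z|)$ as $|\Im z|\to\infty$ in the strip.

The residue at $0$ is $A_0E(0)=A_0$, and the residue at $-\gamma$ is $A_1(1-c_k)\widehat\omega_\pm(-\gamma)$. On the new line $|E(z)/\Phi(z)|\le Ck^{-\eps}|z|$ uniformly in $k$, because $D(\gamma-\eps/2)$ is bounded. Hence
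\[
\sum_i\nu_i\omega_\pm(v_i)=H(v)(1+O(\tau))+(c_k-1)A_1\widehat\omega_\pm(-\gamma)+O\bigl(k^{-\eps}\tau^{-2}e^{-(\gamma+\eps/2)v}\bigr).
\]
We have $H(v)\asymp e^{-\gamma v}$. Since $\gamma_2>\gamma+\eps$, we also have $A_1\widehat\omega_\pm(-\gamma)=H(v)(1+O(\tau+e^{-\eps v}))$. Using $ke^v=n$, the right side becomes
\[
H(v)\bigl(c_k+O(\tau+n^{-\eps}+\tau^{-2}n^{-\eps/2})\bigr)=H(v)\bigl(c_k+O(n^{-\kappa})\bigr).
\]
Now apply~\eqref{eq:sandwich} with $\xi_i=y_i/\lambda_k$.
\end{proof}

\subsection{Short-term error estimate}
When $n$ is close to $k$ we invert $X$ on a line far to the right. This is where the dependence on $\sigma$ in Lemma~\ref{lem:symbol}(c) is needed.

\begin{lem}\label{lem:short}
If $v=\log(n/k)\le1$ and $m=n-k$ exceeds a constant, then $y_n=\lambda_kH(v)\bigl(c_k+O(m^{-\kappa})\bigr)$.
\end{lem}

\begin{proof}
Let $\sigma=1/v\ge1$. We have $m\le2k$ and $v\ge m/n$, so $\sigma/k\le e/m$. For $i\ge k$ and $\Re z=\sigma$, Lemma~\ref{lem:symbol} gives
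\begin{equation}\label{eq:short1}
|\Phi_i(z)-\Phi(z)-d_i|\le C|z|\,\sigma^{\alpha-2}m^{-\eps},\qquad |d_i|\le Cm^{-\eps}.
\end{equation}
By Lemma~\ref{lem:Phi}(c), $\max\{1,\sigma^{\alpha-1}\}\le C\Phi(\sigma)$. So for large $m$ we have $\Phi_i(\sigma)\ge\Phi(\sigma)/2$ for all $i\ge k$, and~\eqref{eq:id} yields
\[
\mu_k\le X(\sigma)\le\frac2{\Phi(\sigma)},\qquad\sum_{i>k}\mu_ie^{-\sigma v_i}\le\frac{2\bigl(1-\mu_k\Phi_k(\sigma)\bigr)}{\Phi(\sigma)} .
\]
If $\alpha<1$, then $1/\mu_k=k\lambda_k=\Phi(\infty)+d_k$. Thus, by~\eqref{eq:short1} and Lemma~\ref{lem:Phi}(c),
\[
1-\mu_k\Phi_k(\sigma)=\mu_k\bigl(\Phi(\infty)+d_k-\Phi_k(\sigma)\bigr)=O(\sigma^{\alpha-1}).
\]
If $\alpha\ge1$, then all $d_i$ vanish. In either case
\[
\sum_{i>k}|d_i|\mu_ie^{-\sigma v_i}\le Cm^{-\eps}\sigma^{\alpha-1}/\Phi(\sigma).
\]
Inserting these bounds in~\eqref{eq:id}, we find that on the line $\Re z=\sigma$,
\[
\Phi(z)X(z)=1-\mu_kd_k+O\bigl(|z|\,m^{-\eps}\sigma^{\alpha-2}/\Phi(\sigma)\bigr).
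\]
The integral defining $\Phi$ shows that $|\Phi(z)|\ge\Re\Phi(z)\ge\Phi(\sigma)$ on this line. Also $\sigma^{\alpha-2}/\Phi(\sigma)^2\asymp v^2H(v)$ by Lemma~\ref{lem:Phi}(d). Therefore
\[
X(z)=\frac{1-\mu_kd_k}{\Phi(z)}+O\bigl(|z|\,m^{-\eps}v^2H(v)\bigr).
\]

Take $\tau=vm^{-\eps/3}/2$. Note that $\mu_kd_k=O(m^{-\eps})$, that $e^{\sigma v}=e$, and that $H(v)\ge H(1)>0$. From~\eqref{eq:inv} and~\eqref{eq:mainterm} with $s=\sigma$ we obtain
\[
\sum_i\mu_i\omega_\pm(v_i)=A_0+H(v)\Bigl(1+O\Bigl(\frac\tau v+m^{-\eps}\frac{v^2}{\tau^2}\Bigr)\Bigr)=A_0+H(v)\bigl(1+O(m^{-\eps/3})\bigr).
\]
Since $\tau n\ge m^{1-\eps/3}/2$, \eqref{eq:sandwich} gives the same estimate for $x_n/\lambda_k$. It remains to subtract~\eqref{eq:limit} and to use $c_k=1+O(m^{-\eps})$.
\end{proof}

\subsection{Positivity of the leading constant}
The estimates so far show that $c_k>0$ only for large $k$. To treat every $k$ we combine~\eqref{eq:R} with the conservation law~\eqref{eq:cons}.

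\begin{lem}\label{lem:pos}
We have $c_k>0$ for every $k\ge2$.
\end{lem}

\begin{proof}
Fix $k$. By Lemma~\ref{lem:long}, $c_k\ge0$ and $U_ny_n=O(n^{b-\gamma})\to0$. Summation by parts in~\eqref{eq:cons} then gives $\sum_{i\ge k}U_i\delta_i=U_{k-1}$. For $k\le i<n$ put
\[
\pi_i=\frac{U_i\delta_i}{U_{k-1}},\qquad K(n,i)=\frac{U_{k-1}}{U_i}R(n,i)-1 .
\]
The $\pi_i$ are non-negative and sum to one, so~\eqref{eq:R} becomes
\begin{equation}\label{eq:tail}
\sum_{i\ge n}\pi_i=\sum_{i=k}^{n-1}K(n,i)\pi_i\qquad(n>k).
\end{equation}
The quotient $S(n,i)/U_i$ is a weighted average of $w_{n-1},\dots,w_{n-i}$. It is strictly increasing in $i$, because $w$ is strictly decreasing. Hence $K(n,i)>0$. If $n\to\infty$ and $i/n\to t\in(0,1)$, then~\eqref{eq:reg} gives
\[
K(n,i)\to bt^{-b}\int_0^tr^{b-1}(1-r)^{-\alpha}\,dr-1=\sum_{\ell\ge1}\frac{b\rho_\ell}{\ell+b}\,t^\ell .
\]

Choose $\theta$ with $\gamma<b+\theta<\gamma+\kappa$, so that $0<\theta<1$. By Fatou's lemma, \eqref{eq:series} and Lemma~\ref{lem:Phi}(a),
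\begin{align*}
\liminf_{i\to\infty}\,i^{-\theta}\sum_{n>i}K(n,i)n^{\theta-1}
&\ge\int_1^\infty\sum_{\ell\ge1}\frac{b\rho_\ell}{\ell+b}\,r^{\theta-1-\ell}\,dr\\
&=\sum_{\ell\ge1}\frac{b\rho_\ell}{(\ell+b)(\ell-\theta)}=\frac1\theta-\frac{b\,\Phi(-b-\theta)}{b+\theta}>\frac1\theta .
\end{align*}
Fix $n_0\ge k$ such that $\sum_{n>i}K(n,i)n^{\theta-1}\ge i^\theta/\theta$ for all $i>n_0$. Multiply~\eqref{eq:tail} by $n^{\theta-1}$ and sum over $n>n_0$. All terms are non-negative, and $\sum_{n\le i}n^{\theta-1}\le i^\theta/\theta$. Therefore
\[
\frac1\theta\sum_{i>n_0}\pi_ii^\theta\ \ge\ \pi_kK(n_0+1,k)(n_0+1)^{\theta-1}+\frac1\theta\sum_{i>n_0}\pi_ii^\theta .
\]
As $\pi_k>0$, this forces $\sum_i\pi_ii^\theta=\infty$.

If $c_k$ were zero, Lemma~\ref{lem:long} would give $y_n=O(n^{-\gamma-\kappa})$. Then
\[
\sum_{n\le i<2n}\pi_ii^\theta=O(n^{b+\theta}y_n)=O(n^{b+\theta-\gamma-\kappa}),
\]
which is summable as $n$ runs over the powers of two. This is a contradiction.
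\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)--(iv)]
Write $m=n-k$ and $v=\log(n/k)$. Since $c_k>0$ and $c_k\to1$, we have $c_k\asymp1$. Lemmas~\ref{lem:long} and~\ref{lem:short} therefore give both claims of (ii) for $m\ge m_0$, where $m_0$ is a constant.

For $1\le m\le m_0$, Lemmas~\ref{lem:Phi} and~\ref{lem:symbol}(a) give
\[
\lambda_kH(v)\asymp\frac{k^{\alpha-1}}{\Phi(k)},\qquad x_{k+1}=\frac{u_kw_1\phi_{k+1}}{\lambda_{k+1}}\asymp\frac{k^{\alpha-1}}{\Phi(k)} .
\]
As $y_{k+m_0}\le y_n\le x_{k+1}$, we get $y_n\asymp\lambda_kH(v)$. For bounded $m$ this is all that (ii) asserts.

Item (iii) follows from (ii) because $H(v)\sim A_1e^{-\gamma v}$ as $v\to\infty$. In the setting of (iv) we have $v\sim m/k\to0$, so (i) and (ii) give $x_{k+m}\sim\lambda_kH(v)$. Now insert Lemma~\ref{lem:Phi}(c),(d) and Lemma~\ref{lem:symbol}(a). For $\alpha>1$ use also $\Gamma(\alpha-1)\Gamma(2-\alpha)=\pi/\sin(\pi(\alpha-1))$.
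\end{proof}

\section{Explicit bounds for the harmonic descent chain}\label{sec:explicit}
In this section and the next, $u_i=1$ and $w_j=1/j$. Aldous and Janson~\cite[Proposition~4.1]{AJ4} proved that for $2\le k\le n$,
\begin{equation}\label{eq:AJ}
a(n,k)=h_{k-1}\binom{n-1}{k-1}\int_0^1t^{k-1}(1-t)^{n-k}\,d\Upsilon(t).
\end{equation}
Here $\Upsilon$ is the measure on $(0,1)$ with $\int t^z\,d\Upsilon(t)=1/(\psi(1+z)-\psi(1))$ for $\Re z>0$. By Lemma~\ref{lem:Phi}(b), or by~\cite{CMS}, it has density $\sum_{j\ge0}A_jt^{\gamma_j-1}$.

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
Let $j\ge1$. Then $j<\gamma_j<j+1$ and $\psi(1-\gamma_j)=\psi(1)$. The reflection formula $\psi(1-s)=\psi(s)+\pi\cot\pi s$ and its derivative give
\[
\pi\cot\pi\gamma_j=\psi(1)-\psi(\gamma_j),\qquad\frac1{A_j}=\pi^2+\bigl(\psi(\gamma_j)-\psi(1)\bigr)^2-\psi'(\gamma_j).
\]
On $(0,\infty)$ the function $\psi$ increases and $\psi'$ decreases. So the first identity shows that $\gamma_j-j$ increases with $j$, as observed in~\cite{Sv}, and the second shows that $A_j$ decreases. Hence, for $0<t<1$,
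\[
A_1t^{\gamma_*-1}\le\sum_{j\ge1}A_jt^{\gamma_j-1}\le\frac{A_1t^{\gamma_*-1}}{1-t}.
\]
The term $j=0$ contributes $A_0h_{k-1}/(k-1)=a(k)$ to~\eqref{eq:AJ}. Thus $a(n,k)-a(k)$, divided by $A_1h_{k-1}\binom{n-1}{k-1}$, lies between $B(k+\gamma_*-1,\,n-k+1)$ and $B(k+\gamma_*-1,\,n-k)$. These are the stated bounds, because
\[
\prod_{i=k}^{n-1}\frac i{i+\gamma_*-1}=\frac{\Gamma(n)\,\Gamma(k+\gamma_*-1)}{\Gamma(k)\,\Gamma(n+\gamma_*-1)} .
\]
To identify $c_k$, let $n\to\infty$ and compare with Theorem~\ref{thm:main}(iii), where $\lambda_k=h_{k-1}/k$.
\end{proof}

\section{Proof of the criterion for the ansatz}\label{sec:ansatz}
Since $a(n,k)\ge a(k)$ for $k\le n$, there is no cancellation, and the order of magnitude~\eqref{eq:order} suffices.

\begin{proof}[Proof of Corollary~\ref{cor:ansatz}]
The convergence~\eqref{eq:ansatz} is equivalent to $\sum_{k=2}^n(a(n,k)-a(k))f(k)\to0$. For $k<n/2$, \eqref{eq:order} gives $a(n,k)-a(k)\le Ca(k)(k/n)^{\gamma_*}$. These terms contribute $o(1)$ by dominated convergence. For $k=n-m$ with $1\le m\le n/2$, it gives $a(n,k)-a(k)\asymp\log n/(m\log^2(n/m))$. The term $k=n$ is $(1-a(n))f(n)\asymp f(n)$. This proves the equivalence with~\eqref{eq:crit}.

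Suppose that $f(k)=O(1/\log k)$. For each integer $\ell\ge1$, the terms with $e^{-\ell-1}n<m\le e^{-\ell}n$ contribute $O(\ell^{-2})$ to~\eqref{eq:crit}. So for any integer $L\ge1$, those with $m\le e^{-L}n$ contribute $O(1/L)$. The remaining terms of the sum contribute at most $Ce^L\sum_{k\ge n/2}a(k)f(k)$, which tends to zero. Letting $n\to\infty$ and then $L\to\infty$ proves~\eqref{eq:crit}.

Finally, suppose that $g(k)\log k\to\infty$. Choose integers $n_j\ge e^{4j}$, with $n_{j+1}\ge2n_j$, such that $g(k)\ge j/\log k$ for all $k\ge n_j/2$. Put $f(k)=j/\log n_j$ when $e^{-2j}n_j\le n_j-k\le e^{-j}n_j$ for some $j\ge1$, and $f(k)=0$ otherwise. Then $f\le g$ and $\sum_ka(k)f(k)\le C\sum_jje^{-j}<\infty$. At $n=n_j$, the left side of~\eqref{eq:crit} is at least
\[
\frac j{(2j)^2}\sum_{e^{-2j}n_j\le m\le e^{-j}n_j}\frac1m=\frac14+o(1).
\]
So~\eqref{eq:crit} fails.
\end{proof}

\appendix

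\section{Proof of Lemma~\ref{lem:Phi}}\label{app:Phi}
Parts (a) and (b) are standard for meromorphic L\'evy processes~\cite{KKP}, and appear in~\cite{CMS} for $b=2-\alpha$. We give the short arguments for general $(\alpha,b)$.

(a) Expanding $(1-t)^{-\alpha}=\sum_\ell\rho_\ell t^\ell$ gives~\eqref{eq:series}. Since $\rho_\ell=O(\ell^{\alpha-1})$ and $\alpha<2$, the series converges locally uniformly away from the simple poles $-b-\ell$. We have
\[
\Im\Phi(z)=\Im z\sum_\ell\frac{\rho_\ell}{|z+\ell+b|^2},\qquad\Phi'(z)=\sum_\ell\frac{\rho_\ell}{(z+\ell+b)^2}.
\]
So all zeros are real, and $\Phi'>0$ on the real axis. Between consecutive poles $\Phi$ increases from $-\infty$ to $\infty$, and its only zero in $(-b,\infty)$ is $0$. This proves (a).

(b) By~\eqref{eq:series}, $\Phi$ is a positive mixture of the functions $z/(z+t)$ with $t>0$, and so a complete Bernstein function. The reciprocal of a non-zero complete Bernstein function is a Stieltjes function~\cite[Theorem~7.3]{SSV}. That is, for $z\notin(-\infty,0]$,
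\[
\frac1{\Phi(z)}=c+\int_{[0,\infty)}\frac{d\varpi(t)}{z+t},
\]
where $c\ge0$ and $\varpi$ is a positive measure with $\int(1+t)^{-1}d\varpi(t)<\infty$. Letting $z\to+\infty$ gives $c=1/\Phi(\infty)$. As $1/\Phi$ is meromorphic and real on the real axis, Stieltjes inversion shows that $\varpi$ consists of masses $A_j$ at the points $\gamma_j$. This gives the formula. The bound follows because $1+\gamma_j\le C|z+\gamma_j|$ on the stated set.

(c) The substitution $t=e^{-r/\sigma}$ and dominated convergence give
\[
\Phi'(\sigma)=\int_0^1t^{\sigma+b-1}\log(1/t)(1-t)^{-\alpha}\,dt\sim\Gamma(2-\alpha)\sigma^{\alpha-2}.
\]
Integrate this relation, noting that $\Phi(\infty)=B(b,1-\alpha)$ when $\alpha<1$.

(d) The estimate for $v\ge1$ follows from the series for $H$. Let $F=A_0+H$. By (b), the Laplace transform of $rF(r)$ is $\Phi'/\Phi^2$. By the proof of (c), this transform is regularly varying at infinity with index $-\alpha^*$. Karamata's Tauberian theorem~\cite[\S1.7]{BGT} gives
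\[
G(v):=\int_0^vrF(r)\,dr\sim\frac{\Gamma(2-\alpha)}{\Gamma(1+\alpha^*)}\cdot\frac{v^{2-\alpha}}{\Phi(1/v)^2}\qquad(v\downarrow0).
\]
The function $s\mapsto G(\sqrt s)$ has the monotone derivative $F(\sqrt s)/2$. The monotone density theorem~\cite[\S1.7]{BGT} therefore gives $F(v)\sim\alpha^*G(v)/v^2$. This tends to infinity by (c), so $H\sim F$ has the stated behavior.

Finally, let $r=\min\{v,1\}/2$. Since $H$ is positive, decreasing and convex, $|H'(v)|\le H(v-r)/r$. The asymptotics at $0$ and $\infty$ show that $H(v-r)\le CH(v)$. \qed

\section{Proof of Lemma~\ref{lem:symbol}}\label{app:symbol}
We begin with two elementary estimates. First, $\log(w_j/w_{j+1})$ is non-increasing. So for large $j$ and $J=\lfloor j^{1-\eta/2}\rfloor$,
\[
\frac1J\log\frac{w_j}{w_{j+J}}\le\log\frac{w_j}{w_{j+1}}\le\frac1J\log\frac{w_{j-J}}{w_j}.
\]
By~\eqref{eq:reg}, both outer terms equal $\alpha\log(1+1/j)+O(j^{-1-\eta/2})$. Summing over $j$ gives
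\begin{equation}\label{eq:ratio}
\frac{w_\ell}{w_n}=\Bigl(\frac n\ell\Bigr)^\alpha\Bigl(1+O\bigl((n-\ell)\,\ell^{-1-\eta/2}\bigr)\Bigr)\qquad(\ell\le n\le2\ell).
\end{equation}

Second, if $|F(t)|+t|F'(t)|\le Mt^{\eps-1}$ on $(0,1]$, then
\begin{equation}\label{eq:riemann}
\frac1i\sum_{j=1}^iF(j/i)\bigl(1+O(j^{-\eta})\bigr)=\int_0^1F(t)\,dt+O(Mi^{-\eps}).
\end{equation}
Indeed, the terms $O(j^{-\eta})$ contribute at most $CMi^{-\eps}\sum_jj^{\eps-1-\eta}$. The error of the Riemann sum itself is at most $i^{-1}|F(1/i)|+\int_0^{1/i}|F|+i^{-1}\int_{1/i}^1|F'|$.

Splitting the sum in the definition of $\Phi_i$ at $n=2i$, we write
\begin{equation}\label{eq:split}
\Phi_i(z)=i^{2-\alpha}u_i\phi_i\,(T_1+T_2)-i^{1-b}u_i\,T_3,
\end{equation}
where
\begin{gather*}
T_1=i^{\alpha-1}\Bigl(\frac{Z_i}{u_i}-\chi W_i\Bigr),\qquad
T_2=i^{\alpha-1}\sum_{j=1}^iw_j\Bigl(\chi-\frac{\phi_{i+j}}{\phi_i}\Bigl(1+\frac ji\Bigr)^{-z}\Bigr),\\
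T_3=\frac1i\sum_{n>2i}\Bigl(\frac ni\Bigr)^{-z-b-1}\frac{w_{n-i}}{w_n}.
\end{gather*}
Both prefactors in~\eqref{eq:split} are $1+O(i^{-\eta})$. We compare each $T$ with an integral. Let $\Re z\ge-\gamma-\eps$, and put $Q=1+|z|/\sigma$ and $M=Q\sigma^{\alpha-1+\eps}$.

\emph{The first term.} We have
\[
T_1=i^{\alpha-1}\sum_{j<i}w_j\Bigl(\frac{u_{i-j}}{u_i}-\chi\Bigr)+O(1/i).
\]
Replace $u_{i-j}/u_i$ by $(1-j/i)^{b-1}$. By~\eqref{eq:reg}, the terms with $j\le i/2$ change in total by
\[
O\bigl(i^{\alpha-1-\eta-\max\{\alpha-1,0\}}W_i\bigr)=O(i^{-\eta}\log 2i).
\]
The other terms change by $O\bigl(i^{-1}\sum_{\ell<i/2}(\ell/i)^{b-1}\ell^{-\eta}\bigr)$, which is $O(i^{-\eps})$ because $\eps<\min\{b,\eta\}$.

What remains is a sum as in~\eqref{eq:riemann}, over $j<i$, for $F(t)=t^{-\alpha}((1-t)^{b-1}-\chi)$. Use a smooth cutoff to split $F$ into a part vanishing near $1$ and a part vanishing near $0$. The first part satisfies the hypothesis of~\eqref{eq:riemann} with a constant in place of $M$, since $\eps<1+\chi-\alpha$. So does the second after the reflection $t\mapsto1-t$, since $\eps<\min\{b,1\}$. Hence
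\[
T_1=I_1+O(i^{-\eps}),\qquad I_1=\int_0^1t^{-\alpha}\bigl((1-t)^{b-1}-\chi\bigr)\,dt .
\]
This proves (a), because $i\lambda_i=i^{2-\alpha}u_i\phi_i(T_1+\chi i^{\alpha-1}W_i)$, and $I_1=\Phi(\infty)$ when $\alpha<1$. Moreover, the difference $i^{2-\alpha}u_i\phi_iT_1-I_1$ equals $d_i$ when $\alpha<1$. When $\alpha\ge1$ it is $O(Mi^{-\eps})$, since then $M\ge1$.

\emph{The second term.} Let $g(t)=(1+t)^{\alpha-b-1-z}$. On $[0,1]$ we have $1+t\ge2^t$, so
\[
|g(t)|\le C2^{-\sigma t},\qquad|g'(t)|\le CQ\sigma2^{-\sigma t},\qquad|1-g(t)|\le CQ\min\{\sigma t,1\}.
\]
The exponent $\alpha-1+\eps$ lies in $(0,1)$ if $\chi=1$, and in $(-1,0)$ if $\chi=0$. In both cases it follows that
\begin{equation}\label{eq:g}
|\chi-g(t)|+t|g(t)|+t|g'(t)|\le CQ(\sigma t)^{\alpha-1+\eps}=CMt^{\alpha-1+\eps}\qquad(0<t\le1).
\end{equation}
By~\eqref{eq:ratio}, for $t=j/i\le1$,
\[
\frac{\phi_{i+j}}{\phi_i}(1+t)^{-z}=g(t)\bigl(1+O(ti^{-\eta/2})\bigr).
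\]
By~\eqref{eq:g}, the error here contributes $O(Mi^{-\eta/2})$ to $T_2$. Applying~\eqref{eq:riemann} to $F(t)=t^{-\alpha}(\chi-g(t))$, we get
\[
T_2=I_2+O(Mi^{-\eps}),\qquad I_2=\int_0^1t^{-\alpha}(\chi-g(t))\,dt=O(M).
\]
Both $T_2$ and $I_2$ are entire in $z$.

\emph{The third term.} Let $F(r)=r^{-z-b-1}(1-1/r)^{-\alpha}$ and $I_3=\int_2^\infty F(r)\,dr$. For $\Re z>-b$,
\begin{align*}
I_3&=\frac{2^{-z-b}}{z+b}+\int_2^\infty r^{-z-b-1}\bigl((1-1/r)^{-\alpha}-1\bigr)\,dr,\\
T_3-I_3&=\sum_{n>2i}\int_{(n-1)/i}^{n/i}\Bigl(\Bigl(\frac ni\Bigr)^{-z-b-1}\frac{w_{n-i}}{w_n}-F(r)\Bigr)\,dr .
\end{align*}
For $n>2i$, \eqref{eq:ratio} gives $w_{n-i}/w_n=(1-i/n)^{-\alpha}+O(i^{-\eta/2}\cdot i/n)$. Also $|F'(r)|\le C(1+|z|)r^{-\Re z-b-2}$ for $r\ge2$. So for $\Re z>-b-1$ the last series is dominated by
\[
C(1+|z|)\,i^{-\eta/2}\int_2^\infty r^{-\Re z-b-2}\,dr .
\]
The formulas for $I_3$ and $T_3-I_3$ thus continue $T_3$ to $\Re z>-b-1$, with a single simple pole at $-b$ of residue $1$. With~\eqref{eq:split} this proves (b).

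For $\Re z\ge-\gamma-\eps$ the last integral is $O(2^{-\sigma})$, and $(1+|z|)2^{-\sigma}\le CM$. Therefore
\[
T_3=I_3+O(Mi^{-\eps}),\qquad|I_3|\le CM\bigl(1+|z+b|^{-1}\bigr).
\]

\emph{The limit.} The three estimates prove (c) with $I_1+I_2-I_3$ in place of $\Phi(z)$. By analytic continuation, it suffices to identify these two functions for $\Re z>0$. There $I_3=\int_1^\infty t^{-\alpha}g(t)\,dt$, so
\begin{align*}
I_1+I_2-I_3&=\lim_{\tau\downarrow0}\Bigl(\int_\tau^1t^{-\alpha}(1-t)^{b-1}\,dt-\int_\tau^\infty t^{-\alpha}g(t)\,dt\Bigr)\\
&=\lim_{\tau\downarrow0}\Bigl(\int_0^{1-\tau}s^{b-1}(1-s)^{-\alpha}\,ds-\int_0^{1/(1+\tau)}s^{z+b-1}(1-s)^{-\alpha}\,ds\Bigr),
\end{align*}
by the substitutions $s=1-t$ and $s=1/(1+t)$. The two upper limits differ by $O(\tau^2)$, so making them equal changes the expression by $O(\tau^{2-\alpha})$. As $\alpha<2$, the limit is $\Phi(z)$. \qed

\end{document}
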